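# Gravity to all orders of perturbation in the one-brane model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that 4D Einstein gravity is recovered at every order of perturbation in the Randall–Sundrum one-brane model, for weak stationary sources of size $r_\star$. The perturbation series converges to an exact solution whose bulk approaches AdS$_5$, and its radius of convergence stays bounded below as the ratio $\ell/r_\star$ of the AdS radius to the source size tends to zero. At each order, and for the full solution, the induced metric differs from that of general relativity by $O((\ell/r_\star)^2\ln(r_\star/\ell))$. This rate is attained. We also prove the holographic effective equation on the brane with a bound on its remainder, without assuming that a regular bulk exists. The sources include spherical fluid stars and triaxial or rotating bodies.

## 1. Introduction

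In the braneworld models of Randall and Sundrum (RS) [1,2], matter is confined to a brane in a 5D bulk with negative cosmological constant. The extra dimension of the one-brane model [2] is infinite. The model is therefore viable only if gravity on the brane still reduces to 4D Einstein gravity at distances large compared with the curvature radius $\ell$.

The difficulty in establishing this is visible in the equation for the induced metric [3],

$$
{}^{(4)}G_{\mu\nu}=8\pi G\,T_{\mu\nu}+(8\pi G_5)^2\pi_{\mu\nu}-E_{\mu\nu},\qquad G=G_5/\ell . \tag{1.1}
$$

The tensor $\pi_{\mu\nu}$ is quadratic in $T_{\mu\nu}$ and is small at low energies. The projected Weyl tensor $E_{\mu\nu}$ is not fixed by the matter locally, and to bound it one must solve the bulk equations out to the AdS horizon. At linear order this was done in Refs. [4,5].

At higher orders, the couplings between individual Kaluza–Klein (KK) modes appear to diverge [5,6]. Giannakis and Ren [7] nevertheless recovered Einstein gravity at second order far from a source. Kudoh and Tanaka [8] did so throughout a static spherical star and found a relative correction of order $(\ell/r_\star)^2\ln(r_\star/\ell)$. Their estimate uses an inequality for the Green function that was checked numerically. Kudoh's review of these results [9] ends by noting that a complete proof of the recovery is still needed.

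Other work goes beyond second order but does not provide that proof. Stars [10] and black holes [11] have been constructed numerically. The holographic expansion [12] and the gradient expansion [13] are nonlinear, but they are local, and they leave undetermined a tensor that depends on the whole bulk. Figueras and Wiseman [11] built RS solutions perturbatively in $\ell/r_\star$ and obtained the corrected Einstein equation on the brane. They assumed that a regular bulk exists for a given conformal boundary metric and for its perturbations, and that it depends regularly on them. The existence theorems of Refs. [14,15] concern conformal boundaries that are compact or have compact spatial sections, and they contain no brane.

In this paper we give a complete proof for weak stationary sources in the one-brane model. We show that the full nonlinear problem has a solution whenever the Newton potential lies below a threshold that is uniform for $\ell\le r_\star$ (Theorem 1). We then show that the second-order estimate of Refs. [8,9] holds at all orders and for the exact solution, and we identify the correction (Theorem 2). We do not decompose into KK modes. Instead we use Fourier norms with an exponential weight in the fifth coordinate. This device comes from the work of Duchon and Robert on vortex sheets [16], and the bound at low wavenumbers is of the type used by Le Jan and Sznitman [17].

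In §2 we set up the equations and solve the linear problem uniformly in $\ell$. In §3 we sum the perturbation series. In §4 we compare the induced metric with that of 4D Einstein gravity. Section 5 contains a summary.

## 2. One-brane model

### 2.1 Master equations

We use units in which the matter lies in the unit ball, so that $\ell$ stands for $\ell/r_\star$. One half of the $Z_2$-symmetric bulk is the region $z\ge\ell$, with metric

$$
ds^2=\frac{\ell^2}{z^2}\Big[N^2dz^2+g_{\mu\nu}(dx^\mu+\beta^\mu dz)(dx^\nu+\beta^\nu dz)\Big],\qquad g=\eta+h,\quad N=1+n . \tag{2.1}
$$

The unknown $U=(h,n,\beta)$ depends on $z$ and $\boldsymbol x\in\mathbb R^3$, but not on time. The brane is at $z=\ell$, and its metric is $\gamma=g|_{z=\ell}$. A prime denotes $\partial_z$, and $D=\partial_z-\mathcal L_\beta$. The derivative $\nabla$ and the curvature refer to $g$ at fixed $z$. Tensors written without indices are matrices with one index raised by $g$, and a scalar added to a matrix multiplies the unit matrix.

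Let $e$ be the unit normal to the slices, pointing to larger $z$. Their extrinsic curvature $K$ is given by

$$
\ell K=-1+z^2P,\qquad P=\frac{g^{-1}Dg}{2Nz}+\frac{n}{Nz^2}. \tag{2.2}
$$

We write $S=\frac12(\mathrm{Ric}-\frac16R)$ for the Schouten tensor, put $Q(P)=\frac16[(\mathrm{tr}P)^2-\mathrm{tr}P^2]-(\mathrm{tr}P)P$, and define

$$
\begin{aligned}
\mathcal E&=zDP-(4N-2)P-2NS-Nz^2Q(P)+\nabla\nabla N,\\
\mathcal H&=R+6\,\mathrm{tr}P-z^2[(\mathrm{tr}P)^2-\mathrm{tr}P^2],\\
\mathcal M_\mu&=\nabla_\nu P^\nu{}_\mu-\partial_\mu\mathrm{tr}P .
\end{aligned} \tag{2.3}
$$

Let $\mathcal C$ be the 5D Einstein tensor minus $6/\ell^2$ times the 5D metric. With $q=\ell^2g/z^2$ and $\tilde N=\ell N/z$, the Gauss, Codazzi and Ricci equations are

$$
\begin{aligned}
\mathcal C_{ee}&=\tfrac12[(\mathrm{tr}K)^2-\mathrm{tr}K^2-R[q]]-6/\ell^2,\qquad
\mathcal C_{e\mu}=\nabla_\nu K^\nu{}_\mu-\partial_\mu\mathrm{tr}K,\\
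{}^{(5)}R^\mu{}_\nu&=R^\mu{}_\nu[q]-\tilde N^{-1}DK^\mu{}_\nu-(\mathrm{tr}K)K^\mu{}_\nu-\tilde N^{-1}q^{\mu\alpha}\nabla_\alpha\nabla_\nu\tilde N .
\end{aligned}
$$

Substitution of (2.2) gives

$$
\mathcal C_{ee}=-\frac{z^2}{2\ell^2}\mathcal H,\qquad 
\mathcal C_{e\mu}=\frac{z^2}{\ell}\mathcal M_\mu,\qquad
\mathcal C^\mu{}_\nu=-\frac{z^2}{\ell^2N}(\mathcal E-\mathrm{tr}\,\mathcal E)^\mu{}_\nu . \tag{2.4}
$$

With the brane tension at its RS value, the bulk Einstein equations and Israel's junction condition are therefore

$$
\mathcal E=\mathcal H=\mathcal M=0,\qquad (P+\tau)|_{z=\ell}=0,\qquad \tau:=4\pi G\big(T-\tfrac13\mathrm{tr}\,T\big). \tag{2.5}
$$

The 4D Einstein equation reads $S=\tau$. The deviation from it is thus measured by $\Theta:=P+S$:

$$
{}^{(4)}G-8\pi G\,T=2(\Theta-\mathrm{tr}\,\Theta)|_{z=\ell}. \tag{2.6}
$$

At fixed $G$, the length $\ell$ enters (2.5) only through the position of the boundary. We shall also allow $\ell=0$. In that case the constant factor $\ell^2$ is dropped from (2.1), and $z=0$ is a conformal boundary.

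A hat denotes the Fourier transform in $\boldsymbol x$, and $k=|\boldsymbol k|$. Since $k_\mu=(0,\boldsymbol k)$ is spacelike, every symmetric tensor has a unique decomposition

$$
F_{\mu\nu}=F^{TT}_{\mu\nu}+f\eta_{\mu\nu}+\partial_{(\mu}V_{\nu)}, \tag{2.7}
$$

where $F^{TT}$ is transverse and traceless with respect to $\eta$. By homogeneity in $\boldsymbol k$, we have $|\hat F^{TT}|+|\hat f|+k|\hat V|\le C|\hat F|$. Our gauge conditions are

$$
h=h^{TT}+2\psi\,\eta,\qquad \hat n=c(\boldsymbol k)\,z^2e^{-kz}, \tag{2.8}
$$

with $c$ to be determined. The lapse describes the bending of the brane found in Ref. [4]. The conditions (2.8) do not involve $\ell$.

### 2.2 Matter fields

The energy-momentum tensor must be conserved, so it depends on the metric. We fix an integer $s\ge7$ and a group $\mathcal G$ of transformations $(t,\boldsymbol x)\to(\pm t,O\boldsymbol x)$ with $O$ orthogonal. All fields are taken to be $\mathcal G$-invariant. We write

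$$
4\pi G\,T=\lambda\,\mathsf T[\gamma],
$$

where $\lambda\sim GM/r_\star$ is the expansion parameter, and make two assumptions.

- **(M1)** $\mathsf T[\gamma]$ is symmetric, stationary, $\mathcal G$-invariant, supported in the unit ball, and conserved with respect to $\gamma$. It is real when $\gamma$ is real.
- **(M2)** For each integer $2\le s'\le s$, the map $\gamma\mapsto\mathsf T[\gamma]$ is bounded and analytic from a complex neighbourhood of $\eta$ in $H^{s'+2}(\text{ball})$ to $H^{s'+1}(\mathbb R^3)$.

Two classes of sources satisfy these assumptions.

*Static spherical fluids.* This is the setting of Refs. [8,9]. Let $\mathcal G=Z_2\times O(3)$, let $\varrho(r)$ be any smooth density supported in the ball, and put $\alpha=\sqrt{-\gamma_{00}}$. Then $\mathsf T=\mathrm{diag}(-\varrho,\mathsf p,\mathsf p,\mathsf p)$ is conserved if

$$
\mathsf p=\alpha^{-1}\int_r^1\varrho\,\partial_r\alpha\,dr .
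$$

Since $\partial_i(\alpha\mathsf p)=-\varrho\,\partial_i\alpha$, the pressure is as regular as $\alpha$, and (M2) holds.

*Triaxial and rotating bodies.* Let $\mathcal G$ be generated by $(t,x^1)\to(-t,-x^1)$, $(t,x^2)\to(-t,-x^2)$ and $x^3\to-x^3$. Let $\mathcal T_0^{\mu\nu}$ be any smooth, stationary, invariant symmetric tensor supported in the ball, with $\partial_\mu\mathcal T_0^{\mu\nu}=0$. An example is any density that is even in each coordinate, together with a current circulating around the $x^3$ axis. For an invariant vector $f^\nu$ supported in the ball, define

$$
(\mathcal Df)^{jj}=\int_{-\infty}^{x^j}f^j\,dx^j\quad(\text{no sum}),\qquad (\mathcal Df)^{01}=(\mathcal Df)^{10}=\int_{-\infty}^{x^1}f^0\,dx^1,
$$

with the other components zero. Each integrand is odd in the integration variable, so $\mathcal Df$ is supported in the ball. It is invariant and satisfies $\partial_\mu(\mathcal Df)^{\mu\nu}=f^\nu$, and $\mathcal D$ is bounded in $H^{s'+1}$. The linear equation

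$$
\mathcal T=\mathcal T_0-\mathcal D\big(\Gamma^\nu_{\alpha\beta}[\gamma]\,\mathcal T^{\alpha\beta}\big)
$$

is solved by a Neumann series for $\gamma$ near $\eta$. Then $\mathsf T^{\mu\nu}=\mathcal T^{\mu\nu}/\sqrt{-\gamma}$ satisfies (M1) and (M2). The added stresses support the body against its own gravity.

### 2.3 Convention for the norms

Throughout, constants $C$ depend only on $s$ and on the matter model. **They never depend on $\ell$ or $\lambda$.**

For $2\le s'\le s$ and $p\in\{4,\infty\}$, let $Y=Y^{s',p}$ be the space of functions $F(\boldsymbol k)$ with $(1+k)^{s'}F\in L^2\cap L^p$. For a bulk field $f$, with $\hat f$ continuous in $z\in[\ell,\infty)$ for almost every $\boldsymbol k$, put

$$
f^*(\boldsymbol k)=\sup_{z\ge\ell}e^{k(z-\ell)/4}|\hat f(z,\boldsymbol k)|,\qquad \|f\|_j=\|k^{2-j}f^*\|_Y\quad(j=0,1,2). \tag{2.9}
$$

These norms define Banach spaces $A_j=A_j^{s',p}$, modelled on the $j$-th derivatives of a Newton potential. The derivative $\partial_\mu$ maps $A_0\to A_1\to A_2$, and it maps $A_2$ to $A_2$ with $s'$ lowered by one. For fields of $\boldsymbol x$ alone we replace $f^*$ by $|\hat f|$ and call the spaces $\bar A_j$. The space $\bar A_0^{s',p}$ embeds in $H^{s'+2}(\text{ball})$ and in $C^{s'}(\mathbb R^3)$ with the supremum norm.

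We need the following continuous products, which hold for $\bar A_j$ as well:

$$
A_j\cdot A_2\subset A_2,\qquad A_1\cdot A_1\subset A_2,\qquad A_0\cdot A_j\subset A_j\qquad(j=0,1,2). \tag{2.10}
$$

To prove them, note that $k\le|\boldsymbol k'|+|\boldsymbol k-\boldsymbol k'|$ implies $(f_1f_2)^*\le C f_1^* * f_2^*$. Since $s'\ge2$, we have $Y\subset L^1$. By Young's inequality, $Y$ is then closed under convolution with elements of $Y$, and with $L^1$ functions supported in $k\le1$. For $f\in A_j$, the part of $f^*$ in $k>1$ lies in $Y$. The part in $k\le1$ lies in $L^1$, because $p>3$. This proves the first rule.

For $f\in A_1$, Hölder's inequality puts the part of $f^*$ in $k\le1$ in $L^r$ with $2/r=1+1/p$. The convolution of two such parts is in $L^p$ and has bounded support, so it lies in $Y$. This proves the second rule. The third follows from the first two by distributing the factor $k^{2-j}$ over the two factors.

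For $p=\infty$ we also have

$$
\|f_0^* * w\|_{L^2}\le C\|f_0\|_0\|w\|_{L^2},\qquad \|k^{-1}(f_1^* * w)\|_{L^2}\le C\|f_1\|_1\|w\|_{L^2}. \tag{2.11}
$$

The first bound holds because $f_0^*\in L^1$. For the second, use $f_1^*\in L^1$ in the region $k>1$. In the region $k\le1$, use $f_1^*\in L^2$, which makes the convolution bounded, and the square integrability of $1/k$.

Let $X=X^{s',p}$ be the Banach space of invariant fields $U$ that satisfy (2.8), with norm

$$
\|U\|=\|(h,n,\beta)\|_0+\|(h',n',\beta',n/z,\beta/z)\|_1+\|(h'',h'/z,n'/z,n/z^2)\|_2 . \tag{2.12}
$$

For small $\|U\|$, we expand $g^{-1}$, $1/N$ and $\sqrt{-g}$ in power series in the algebra $A_0$. Applying (2.10) to (2.2) and to the curvature gives

$$
zP\in A_1,\qquad P,\ (zP)',\ S,\ \nabla\nabla N\in A_2 . \tag{2.13}
$$

For example, $\mathcal L_\beta g/z$ consists of the terms $(\beta/z)\partial h$ and $g\,\partial(\beta/z)$. Likewise $(\mathcal L_\beta g)'$ consists of $\beta'\partial h$, $\beta\,\partial h'$, $h'\partial\beta$ and $g\,\partial\beta'$. All explicit powers of $z$ in (2.3) can now be absorbed in $zP$. In particular,

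$$
\mathcal E=(zP)'-\mathcal L_\beta(zP)-(4N-1)P-2NS-NQ(zP)+\nabla\nabla N .
$$

Hence $\mathcal E$, $\mathcal H$ and $z\mathcal M$ are bounded analytic maps from a ball in $X$ to $A_2$. The radius of the ball and the bounds are independent of $\ell$.

### 2.4 Leading-order perturbations

We first impose only part of (2.5), and recover the rest in §3.2. Let $\mathcal J_{\mu\nu}=(P+\tau)_{\mu\nu}|_{z=\ell}$, and define

$$
\Phi(U)=\big(\mathcal E_{\mu\nu},\ \mathcal J^{TT}_{\mu\nu},\ \eta^{\mu\nu}\mathcal J_{\mu\nu}\big). \tag{2.14}
$$

The first entry is measured in $A_2$. The two boundary entries are measured in the norm $\|(1+k\ell)\,\widehat{(\cdot)}\,\|_Y$, which for $P$ is controlled by (2.13). Let $\mathsf L$ be the linearization of $\Phi$ at $U=0$, $\lambda=0$. We show that $\mathsf L$ is invertible, with

$$
\|\mathsf L^{-1}\|\le C\qquad\text{for all }\ell\ge0 . \tag{2.15}
$$

Consider $\mathsf LU=(F,j^{TT},j_0)$, with $F$ decomposed as in (2.7). By (2.8), we can write $n=-z\sigma'$, where

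$$
\hat\sigma=\frac{1+kz}{1+k\ell}\,e^{-k(z-\ell)}\,\hat\zeta(\boldsymbol k)
$$

for a unique $\hat\zeta$. Put $\psi=\sigma+\psi_1$, $a=\psi_1'/z$ and $\beta_\mu=-z(\partial_\mu\sigma+b_\mu)$. To linear order,

$$
P_{\mu\nu}=\frac{(h^{TT}_{\mu\nu})'}{2z}+a\,\eta_{\mu\nu}+\partial_{(\mu}b_{\nu)}+\partial_\mu\partial_\nu\sigma,\qquad S_{\mu\nu}=-\tfrac14\Delta h^{TT}_{\mu\nu}-\partial_\mu\partial_\nu\psi,
$$

and $\mathcal E=zP'-2P-2S+\partial\partial n$. The function $\sigma$ cancels from $\mathcal E$, and the problem separates into

$$
(h^{TT})''-\frac3z(h^{TT})'+\Delta h^{TT}=2F^{TT},\qquad \frac{(h^{TT})'}{2z}\bigg|_{z=\ell}=j^{TT}, \tag{2.16}
$$

$$
za'-2a=f,\qquad zb_\mu'-2b_\mu=V_\mu-2\partial_\mu\psi_1,\qquad \Delta\zeta=j_0-(4a+\partial^\mu b_\mu)|_{z=\ell}. \tag{2.17}
$$

For each $\boldsymbol k$, the only bounded solution of $zu'-2u=f$ is $u=\mathcal Kf$, where

$$
\mathcal Kf=-z^2\int_z^\infty f\,\frac{dz'}{z'^3},\qquad (1+kz)\,|\widehat{\mathcal Kf}|\le5f^*e^{-k(z-\ell)/4}. \tag{2.18}
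$$

The estimate follows because the integral is at most $\min(1/2,\,4/kz)$ times $f^*e^{-k(z-\ell)/4}$.

*Scalar and vector parts.* The unique solution of (2.17) is obtained in the order

$$
a=\mathcal Kf,\qquad \psi_1=-\int_z^\infty z'a\,dz',\qquad b=\mathcal K(V-2\partial\psi_1),
$$

followed by $\zeta$. By (2.18), $a\in A_2$ and $\psi_1'=za\in A_1$. Integration from infinity gains a factor $4/k$, so $\psi_1\in A_0$. Moreover $\psi_1''=3a+f\in A_2$. In the same way, $b\in A_1$, $zb\in A_0$ and $(zb)'=3b+V-2\partial\psi_1\in A_1$.

The last equation of (2.17), together with (2.18), bounds $(1+k\ell)k^2\hat\zeta$ in $Y$. Since $1+kz\le(1+k\ell)(1+k(z-\ell))$, we have

$$
(1+kz)\big(k^2|\hat\sigma|+k|\hat\sigma'|+|\hat\sigma''|\big)+|\hat\sigma'|/z\le C(1+k\ell)k^2|\hat\zeta|\,e^{-k(z-\ell)/4}.
$$

This bounds the contribution of $\sigma$ to every term of (2.12).

*Tensor part.* Let $u$ be a component of $\hat h^{TT}$, and let $\hat F$ and $\hat\jmath$ be the corresponding data. The homogeneous solutions of (2.16) are $z^2K_2(kz)$ and $z^2I_2(kz)$. Variation of constants gives a unique bounded solution, which tends to zero as $z\to\infty$. It satisfies

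$$
u'/z=\mathcal K(2\hat F+k^2u). \tag{2.19}
$$

For $\ell=0$, this identity turns the boundary condition into $k^2u(0)=-4\hat\jmath-2\hat F(0)$.

To estimate $u$, take $w(x)=2e^{-x/4}-e^{-x/2}$. Then $e^{-x/4}\le w\le2e^{-x/4}$ and $\partial_xw=-\frac12e^{-x/4}(1-e^{-x/4})$. Using $1-e^{-x/4}\le x/4$, we obtain

$$
-\partial_x^2w+\frac3x\partial_xw+w\ge\Big(-\frac18-\frac38+1\Big)e^{-x/4}=\frac12e^{-x/4}.
$$

Set $\bar u=\mu k^{-2}e^{k\ell/4}w(kz)$, with $\mu=4F^*+16(1+k\ell)|\hat\jmath|$. Then

$$
-\bar u''+\frac3z\bar u'+k^2\bar u\ge2|\hat F|,\qquad -\bar u'(\ell)\ge\frac{\mu\ell}{8+2k\ell}\ge|u'(\ell)| .
$$

For $\ell=0$ we have $\bar u(0)\ge|u(0)|$. These inequalities prevent $\bar u-\mathrm{Re}(e^{i\theta}u)$ from having a negative minimum, for any real $\theta$. Therefore

$$
k^2|u|\le2\mu\,e^{-k(z-\ell)/4}.
$$

Equations (2.18) and (2.19) now bound $h^{TT}{}'/z$ in $A_2$ and $h^{TT}{}'$ in $A_1$. Equation (2.16) bounds $h^{TT}{}''$ in $A_2$. All the operations above commute with $\mathcal G$. This proves (2.15).

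## 3. Perturbations to all orders

### 3.1 Summation of the series

Write $\Phi(U)=\mathsf LU+\mathsf N(U)$, and let $\epsilon=|\lambda|(1+\ell)$. We allow $\lambda$ to be complex. A compactly supported function in $H^{s'+1}$ has its Fourier transform in $Y^{s'+1,p}$, so by (M2) the matter term in $\Phi$ is analytic and of size $C\epsilon$. The other terms in $\mathsf N$ are analytic and at least quadratic in $U$. Cauchy's estimates give, on a small ball $\|U\|\le\rho$,

$$
\|\mathsf N(0)\|\le C\epsilon,\qquad \|\mathsf N(U)-\mathsf N(\tilde U)\|\le C(\rho+\epsilon)\|U-\tilde U\| . \tag{3.1}
$$

We choose $\rho$ small and then $\delta\ll\rho$. For $\epsilon\le\delta$, the map $U\mapsto-\mathsf L^{-1}\mathsf N(U)$ is a contraction of this ball in $X^{s,\infty}$. Its fixed point $U_\ell$ solves $\Phi(U_\ell)=0$ and obeys $\|U_\ell\|\le C\epsilon$. It is analytic in $\lambda$, being the uniform limit of the iterates.

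The same estimates hold in each $X^{s',p}$. After decreasing $\rho$ and $\delta$, (2.15) and (3.1) therefore give

$$
\|U-\tilde U\|_{X^{s',p}}\le C\,\|\Phi(U)-\Phi(\tilde U)\|_{s',p} \tag{3.2}
$$

for all $U$ and $\tilde U$ in the ball of radius $\rho$ of $X^{s,\infty}$.

### 3.2 Constraints and the junction condition

It remains to show that $U_\ell$ satisfies the equations omitted from (2.14).

Consider the constraints first. Since $\mathcal E=0$, the tangential components of $\mathcal C$ vanish by (2.4). The contracted Bianchi identity reduces to

$$
D(\sqrt{-q}\,\mathcal C_{e\mu})=\sqrt{-q}\,\mathcal C_{ee}\,\partial_\mu\tilde N,\qquad
D(\sqrt{-q}\,\mathcal C_{ee})=-\tilde N^{-1}\partial_\mu\big(\tilde N^2\sqrt{-q}\,q^{\mu\nu}\mathcal C_{e\nu}\big).
$$

These identities hold in the sense of distributions. To see this, mollify $U$, write the full identity, and pass to the limit. This is allowed because all the derivatives of $U$ that occur in $\mathcal C$ and in the coefficients are continuous.

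In terms of $u_\mu=\sqrt{-g}\,z\mathcal M_\mu$ and $v=-\frac12\sqrt{-g}\,\mathcal H$, both of which lie in $A_2$, the identities become

$$
\begin{aligned}
(z^{-3}u_\mu)'&=z^{-3}\big[\partial_\nu(\beta^\nu u_\mu)+u_\nu\partial_\mu\beta^\nu+v\,\partial_\mu n\big],\\
(z^{-2}v)'&=z^{-2}\big[\partial_\nu(\beta^\nu v)-\partial_\nu(Nu^\nu)-u^\nu\partial_\nu n\big].
\end{aligned} \tag{3.3}
$$

We integrate their Fourier transforms from $z=\infty$. This bounds $u^*$ and $v^*$ by $4/k$ times the starred square brackets. By (2.11),

$$
\|u^*\|_{L^2}\le C\delta\big(\|u^*\|_{L^2}+\|v^*\|_{L^2}\big),\qquad 
\|v^*\|_{L^2}\le C\|u^*\|_{L^2}+C\delta\|v^*\|_{L^2}.
$$

For small $\delta$, these force $u=v=0$. Hence $\mathcal H=\mathcal M=0$.

Next consider the junction condition. The tensor $\mathcal J$ lies in $L^2$, and its TT part and its $\eta$-trace vanish. Thus $\hat{\mathcal J}_{\mu\nu}=k_{(\mu}\xi_{\nu)}-\frac14\eta_{\mu\nu}\,k\cdot\xi$ for some $\xi$. Then $k^\mu\hat{\mathcal J}_{\mu\nu}=\frac12k^2\xi_\nu+\frac14k_\nu\,k\cdot\xi$, which implies

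$$
|\hat{\mathcal J}|\le Ck^{-1}|k^\mu\hat{\mathcal J}_{\mu\nu}| . \tag{3.4}
$$

The equation $\mathcal M=0$ extends to $z=\ell$ by continuity. Together with the conservation of $T$, it gives $\nabla_\nu(\mathcal J-\mathrm{tr}\mathcal J)^\nu{}_\mu=0$. This has the form

$$
\partial^\mu\mathcal J_{\mu\nu}=\partial(f_0\mathcal J)+f_1\mathcal J,
$$

with coefficients $f_j$ of size $C\delta$ in $\bar A_j$. From (3.4) and (2.11) we obtain $\|\mathcal J\|_{L^2}\le C\delta\|\mathcal J\|_{L^2}$, so $\mathcal J=0$.

Finally we examine the bulk at large $z$. For $f\in A_j^{s,\infty}$,

$$
\sup_{\boldsymbol x}|f|\le C\|f\|_j\int k^{j-2}e^{-k(z-\ell)/4}\,d^3k\le C\|f\|_j\,(z-\ell)^{-1-j}.
$$

Such an $f$ is also bounded, and it tends to zero as $|\boldsymbol x|\to\infty$ by the Riemann–Lebesgue lemma. The slices of the metric in square brackets in (2.1) have extrinsic curvature $zP-n/(Nz)$. This lies in $A_1$, and its $z$-derivative lies in $A_2$. The Riemann tensor of that metric therefore lies in $A_2$. By conformal invariance, the components of the physical Weyl tensor in the frame $(z/\ell)\partial_A$ are $z^2/\ell^2$ times elements of $A_2$.

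We have proved the following.

**Theorem 1.** *Assume (M1) and (M2). There are constants $\delta,\rho,C>0$ with the following properties.*

1. *For every $\ell\ge0$ and every complex $\lambda$ with $|\lambda|(1+\ell)\le\delta$, the full equations (2.5) have exactly one solution $U_\ell\in X^{s,\infty}$ with $\|U_\ell\|\le\rho$. It is real for real $\lambda$.*
2. *In this disc, the perturbation series $U_\ell=\sum_{J\ge1}\lambda^JU_\ell^{(J)}$ converges at every interior point, and $\|U_\ell^{(J)}\|\le C\,[(1+\ell)/\delta]^J$.*
3. *For $\ell>0$, the bulk curvature is bounded. The fields $h,n,\beta$ tend to zero as $|\boldsymbol x|\to\infty$. As $z\to\infty$, these fields and the frame components of the Weyl tensor are $O(1/z)$, uniformly in $\boldsymbol x$.*

In particular, no divergence arises from the KK couplings at any order. For $\ell\le r_\star$, the condition on $\lambda$ says that $GM/r_\star$ is below a fixed threshold. For $\ell\gg r_\star$, it says the same of the 5D potential $G_5M/r_\star^2$.

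## 4. Suppression of the KK corrections

In this section $0<\ell\le\frac12$, $|\lambda|\le\delta/2$, and $L=\ln(1/\ell)$. A subscript $0$ refers to the solution of Theorem 1 with $\ell=0$.

### 4.1 Deviation from the Einstein equation

Let $m=n/z^2$, and let $\dot S[\varphi]$ be the first variation of $S^\mu{}_\nu$ under $g_{\mu\nu}\to g_{\mu\nu}+\varphi_{\mu\nu}$. Equation (2.2) gives $Dg=2zg(NP-m)$. The conformal transformation law of the Schouten tensor gives $\dot S[-2mg]=\nabla\nabla m+2mS$. Hence

$$
zDS=z^2\big(\dot S[2NP]+\nabla\nabla m+2mS\big).
$$

The equation $\mathcal E=0$ can be written as

$$
zDP-2\Theta=z^2\big(4mP+2mS+NQ(P)-\nabla\nabla m\big).
$$

Adding the two, we find

$$
z\Theta'-2\Theta=z^2\Xi,\qquad \Xi:=\dot S[2NP]+NQ(P)+4m\Theta+\mathcal L_{\beta/z}\Theta . \tag{4.1}
$$

The tensor $\Xi$ contains at most two derivatives $\partial_\mu$ acting on elements of $A_2$. By (2.10), $U\mapsto\Xi$ is a bounded analytic map from a ball in $X^{s',p}$ to $A_2^{s'-2,p}$ for $s'\ge4$, and it vanishes at $U=0$. Since $\hat\Theta$ is bounded in $z$, (2.18) gives the exact relation

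$$
\Theta(z)=-z^2\int_z^\infty\Xi\,\frac{dz'}{z'} . \tag{4.2}
$$

Regularity at the horizon has removed the homogeneous solution proportional to $z^2$. This is the term left undetermined in the local expansions [12,13].

To estimate (4.2), we split the integral at $z'=1$. For any $f\in A_2$ and any $z>0$ with $\ell\le z\le\frac12$,

$$
\int_z^\infty|\hat f|\,\frac{dz'}{z'}\le\Big[\ln\frac1z+C+\ln_+\frac1k\Big]f^* . \tag{4.3}
$$

This also holds for $\ell=0$. Multiplication by $\ln_+(1/k)$ maps $Y^{s',\infty}$ to $Y^{s',4}$, and it maps $Y^{s',4}$ to the Fourier transform of $H^{s'}$. This is the reason for introducing the exponent $p=4$.

### 4.2 Evaluation of the induced metric

Apply (4.2) and (4.3) to $U_0$. For $0<z\le\frac12$, we obtain

$$
\Theta_0(z)=O\big(|\lambda|z^2\ln(1/z)\big)\quad\text{in }\bar A_2^{s-2,4}. \tag{4.4}
$$

In particular $\Theta_0(0)=0$. By (2.6), the metric $\gamma_0$ **solves the 4D Einstein equation exactly**, with source $\lambda\mathsf T[\gamma_0]/4\pi G$.

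It is the only small solution of that equation in $\eta+\bar A_0$ in the gauge $h=h^{TT}+2\psi\eta$. Indeed, the TT part and the trace of the linearized Schouten tensor are $-\frac14\Delta h^{TT}$ and $-\Delta\psi$. These operators are invertible from $\bar A_0$ to $\bar A_2$, so the argument of §3.1 applies. The Taylor series of $\gamma_0$ in $\lambda$ is thus the ordinary 4D perturbation series in this gauge.

Since $h_0'/z\in A_2^{s,\infty}$, integration in $z$ gives

$$
g_0(z)-\gamma_0=O(|\lambda|z^2)\quad\text{in }\bar A_2^{s,\infty}\subset\bar A_0^{s-2,4}. \tag{4.5}
$$

Combining this with (4.4), we have

$$
P_0(z)+S[\gamma_0]=O\big(|\lambda|z^2\ln(1/z)\big)\quad\text{in }\bar A_2^{s-2,4}. \tag{4.6}
$$

Now restrict $U_0$ to $z\ge\ell$. The restriction satisfies the same gauge conditions, its norm does not increase, and it solves the bulk equations. Because $S[\gamma_0]=\tau[\gamma_0]$, its error in the junction condition is

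$$
P_0(\ell)+\tau[g_0(\ell)]=\big(P_0(\ell)+S[\gamma_0]\big)+\big(\tau[g_0(\ell)]-\tau[\gamma_0]\big).
$$

By (4.5), (4.6) and (M2), this is $O(|\lambda|\ell^2L)$ in $\bar A_2^{s-2,4}$. The weight $1+k\ell$ in the boundary norm costs one derivative. The stability estimate (3.2) then gives

$$
\|U_\ell-U_0\|_{X^{s-3,4}}\le C|\lambda|\,\ell^2L\qquad\text{on }z\ge\ell . \tag{4.7}
$$

Evaluating at $z=\ell$ and using (4.5) once more, we obtain

$$
\|\gamma_\ell-\gamma_0\|_{C^{s-3}}\le C|\lambda|\,\ell^2L . \tag{4.8}
$$

This holds for complex $\lambda$. Cauchy's estimate on the circle $|\lambda|=\delta/2$ therefore bounds every order separately.

### 4.3 Leading correction

We first compute $\Xi_0$ at $z=0$. There $N=1$, $\Theta=0$ and $P=-S$. The Bach tensor is

$$
B_{\mu\nu}=\Box S_{\mu\nu}-\nabla^\alpha\nabla_\mu S_{\nu\alpha}+W_{\mu\alpha\nu\beta}S^{\alpha\beta},
$$

where $W$ is the 4D Weyl tensor. It is traceless, and it vanishes wherever the Ricci tensor vanishes on an open set. Commuting derivatives and using $\nabla^\alpha S_{\alpha\mu}=\nabla_\mu\mathrm{tr}S$ gives

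$$
\nabla^\alpha\nabla_\mu S_{\nu\alpha}=\nabla_\mu\nabla_\nu\mathrm{tr}S+4(S^2)_{\mu\nu}-g_{\mu\nu}\mathrm{tr}S^2-W_{\mu\alpha\nu\beta}S^{\alpha\beta}.
$$

Inserting this in the standard variation of the Ricci tensor, we find that the variation $\varphi_{\mu\nu}=-2S_{\mu\nu}$ changes $R^\mu{}_\nu$ by $B+\mathrm{tr}S^2+2(\mathrm{tr}S)S$. It changes $R$ by $4\,\mathrm{tr}S^2+2(\mathrm{tr}S)^2$. Hence

$$
\dot S[-2S]+Q(S)=\tfrac12B . \tag{4.9}
$$

This is the well-known appearance of the Bach tensor in the Fefferman–Graham expansion [18].

We insert (4.4)–(4.6) and $n_0=z^2m_0$ into (4.1). For $0<z\le\frac12$, this gives

$$
2\,\Xi_0(z)=B[\gamma_0]+O\big(|\lambda|z^2\ln(1/z)\big)\quad\text{in }\bar A_2^{s-4,4}.
$$

The tensor

$$
Z=\int_0^1\big(2\Xi_0-B[\gamma_0]\big)\frac{dz}{z}+2\int_1^\infty\Xi_0\,\frac{dz}{z} \tag{4.10}
$$

is therefore well defined and is $O(|\lambda|)$ in $H^{s-5}$. Moreover,

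$$
2\int_\ell^\infty\Xi_0\,\frac{dz}{z}=L\,B[\gamma_0]+Z+O(|\lambda|\ell^2L).
$$

By (4.7), $\Xi_\ell-\Xi_0=O(|\lambda|\ell^2L)$ in $A_2^{s-5,4}$. By (4.3), replacing $\Xi_0$ with $\Xi_\ell$ changes the last integral by $O(|\lambda|\ell^2L^2)$ in $H^{s-5}$. We substitute the result in (4.2) at $z=\ell$ and then in (2.6).

The results of this section can be collected as follows.

**Theorem 2.** *Assume (M1) and (M2), and let $0<\ell\le\frac12$ and $|\lambda|\le\delta/2$. Let $\gamma_\ell$ be the metric induced on the brane by the solution of Theorem 1. Let $\gamma_0$ be the solution of the 4D Einstein equation with the same matter model, in the same gauge. Then*

$$
\|\gamma_\ell-\gamma_0\|_{C^{s-3}}\le C|\lambda|\,\ell^2\ln\frac1\ell,\qquad
\|\gamma_\ell^{(J)}-\gamma_0^{(J)}\|_{C^{s-3}}\le C\Big(\frac2\delta\Big)^{J-1}\ell^2\ln\frac1\ell \tag{4.11}
$$

*for every order $J\ge1$. Furthermore,*

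$$
{}^{(4)}G[\gamma_\ell]-8\pi G\,T=-\ell^2\Big(B[\gamma_0]\ln\frac1\ell+Z-\mathrm{tr}Z\Big)+O\big(|\lambda|\,\ell^4\ln^2\ell\big), \tag{4.12}
$$

*where $Z$ is the $\ell$-independent tensor (4.10). The remainder is bounded in $H^{s-5}(\mathbb R^3)$, and hence uniformly in $\boldsymbol x$. Outside the matter $B[\gamma_0]=0$, so the Ricci tensor of $\gamma_\ell$ there is $O(|\lambda|\ell^2)$, with no logarithm.*

An equation of the form (4.12) was obtained formally in Refs. [11,12], where the nonlogarithmic term is interpreted as the stress tensor of the dual conformal field theory plus local curvature terms. What is new here is that the solution exists, that this term is fixed by the source through a convergent series, and that the remainder is bounded.

The rate in (4.11) cannot be improved. At first order $F=0$ in (2.16) and (2.17), so $\psi|_{z=\ell}=\zeta$ does not depend on $\ell$, and $\hat h^{TT}\propto z^2K_2(kz)$. The boundary condition gives

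$$
\hat\gamma^{(1)}_\ell-\hat\gamma^{(1)}_0=\frac{2\ell\,K_0(k\ell)}{k\,K_1(k\ell)}\,\hat\tau^{(1)TT}\simeq2\ell^2\ln\frac1{k\ell}\;\hat\tau^{(1)TT}\qquad(k\ell\ll1).
$$

For a static fluid $\tau^{(1)TT}_{00}=\frac23\varrho$, which is nonzero. This formula agrees with the coefficient of $B$ in (4.12). At large $r$ it reproduces the known correction factor $1+2\ell^2/3r^2$ in the Newton potential [4].

## 5. Summary

We have studied weak stationary sources in the RS one-brane model without truncating the perturbation series. The series converges to an exact solution of the 5D Einstein equations and the junction condition, and the bulk approaches AdS$_5$ at the horizon. The smallness condition on the source is uniform as $\ell/r_\star\to0$.

The induced metric agrees with 4D Einstein gravity up to $O((\ell/r_\star)^2\ln(r_\star/\ell))$. This was previously known through second order for static spherical stars [8,9]. It now holds at every order and for the exact solution, including triaxial and rotating bodies. The logarithmic term in the field equation is a multiple of the Bach tensor, and so it is confined to the matter.

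The mechanism of the recovery is expressed by (4.2). Once the mode that is singular at the horizon is excluded, the deviation from the Einstein equation on a slice is $z^2$ times a logarithmic integral of a four-derivative tensor. The uniform existence theorem supplies the bound on that tensor.

The proof has limits. We have not computed the threshold $\delta$, so the theorems do not decide the case of compact stars or black holes. Uniqueness is proved among small solutions in the gauge (2.8). Our condition at the horizon is decay of the metric perturbation, as in Ref. [8], and we have not examined the extension of the bulk beyond the horizon. Time-dependent sources and the stabilized two-brane model require further work.
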